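\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ad}{ad}
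\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Non-reducedness of commuting triples]
{Null vectors, commuting triples, and non-reduced Quot schemes of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf 2020 Mathematics Subject Classification}: 14C05, 14B07, 15A27, 17B08}

\begin{abstract}
We prove that the scheme of commuting triples of $n\times n$ matrices is not
reduced for any $n\ge 30$. The same is shown for commuting triples in
$\fso_n$ with $n\ge21$, in $\fsp_n$ with $n\ge44$, and in $E_8$. It follows
that every smooth threefold has non-reduced Quot schemes of points. The
nilpotent functions are detected by the null vectors of a symmetric form
depending linearly on the third matrix, and Howe duality describes how they
persist when more matrices are added.

\bigskip
\noindent{\bf Key words}: Commuting schemes, Quot schemes, critical loci,
null vectors, Howe duality.
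\end{abstract}
\maketitle

\section{Introduction}

Commuting matrices are the local models for the moduli spaces of
zero-dimensional sheaves on smooth varieties. The number of matrices is the
dimension of the variety, and the entries of their commutators are the
equations of the moduli space. Whether these equations generate a radical
ideal is therefore a basic question in both linear algebra and deformation
theory.

In this paper we answer the question for three matrices. For a reductive Lie
algebra $\g$, let $\cC_d(\g)$ be the closed subscheme of $\g^d$ defined by
$[x_i,x_j]=0$ for $1\le i<j\le d$. The case $d=3$ has a special place,
because $\cC_3(\g)$ is the critical locus of the function $(x,[y,z])$. For
this reason $\cC_3(\gl_n)$ underlies the Donaldson--Thomas theory of points
on threefolds \cite{BBS}.

The neighbouring values of $d$ are much better understood. For $d=2$ the
scheme is irreducible \cite{R}, and it has long been conjectured to be
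reduced. Li, Nadler and Yun \cite{LNY} proved this for its ring of
invariants. Recent preprints, among them \cite{SY}, address the conjecture
itself; see \cite{Go} for references. For $d\ge4$, Jelisiejew and \v Sivic
\cite{JS} found generically non-reduced components of $\cC_d(\gl_n)$ for
$n\ge8$, after Jelisiejew \cite{J1} had shown that Hilbert schemes of points
are non-reduced in high dimension.

For $d=3$, the scheme $\cC_3(\gl_n)$ is irreducible when $n\le10$ \cite{S}
and reducible when $n$ is large \cite{G,HO}. Its ring of invariants is
reduced for all $n$ \cite{V}. Several pathologies of moduli of points on
threefolds have been discovered lately, including the failure of the parity
conjecture for Quot schemes \cite{GGGL} and the non-constancy of the Behrend
function \cite{JKS}. To our knowledge, however, no non-reduced point of
$\cC_3(\gl_n)$, or of a Quot scheme of points of a vector bundle on a smooth
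threefold, has been found. The survey \cite{J2} discusses this circle of
problems.

Our main result is that $\cC_3(\gl_n)$ is not reduced for any $n\ge30$
(Theorem~\ref{thm-gl}). It comes from a criterion valid for every reductive
$\g$: if the dimension of $\cC_3(\g)$ exceeds that of the locus of commuting
semisimple triples, then $\cC_3(\g)$ fails to be reduced along a subset of
codimension at most one (Theorem~\ref{criterion-g}). The criterion also
applies to $\fso_n$ for $n\ge21$, to $\fsp_n$ for $n\ge44$, and to $E_8$. We
deduce that the Quot scheme of length $n$ quotients of a rank $r$ vector
bundle on a smooth threefold is non-reduced whenever $n\ge30$ and $r\ge15$
(Theorem~\ref{thm-quot}). The Hilbert scheme, which is the case $r=1$, is not
settled here.

The method resembles the treatment of unitarizable modules by Lam and
Zhang \cite{LZ}. They realize a Lie superalgebra by quadratic expressions in
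free fields. The norms of the first descendants of a highest weight vector
are linear in the highest weight, and the classification is obtained by
following the null vectors which appear when such a norm vanishes. Howe
duality then yields the characters. In our setting the centralizer of a
commuting pair acts by quadratic Hamiltonians, and this gives a symmetric
form which is linear in the third matrix. The third matrix takes the part of
the highest weight. Since the determinant of the form must vanish somewhere,
null vectors exist. Positivity is replaced by a maximality argument, which
shows that on a suitably chosen component the null vectors cannot come from
actual deformations. Howe duality is used afterwards, to describe the
nilradical for all $d$ at once. None of the theorems of \cite{LZ}
is needed.

Several ingredients have a history. The detection of nilpotents by an
excess of tangent vectors goes back to Mumford \cite{M}. The linearity of
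$(x,[y,z])$ in $x$ is the basis of the dimensional reduction in \cite{BBS}.
The description of components in Lemma~\ref{components} is familiar from the
theory of symmetric algebras \cite{HR}. Our dimension count is that of
Guralnick \cite{G} and Holbrook--Omladi\v c \cite{HO}, expressed through
centralizers of nilpotent elements as in \cite{Y}. The new step is
Theorem~\ref{criterion}, which turns an excess of dimension into
non-reducedness without identifying the largest component.

Section~\ref{prelim} collects conventions on schemes and nilpotent elements.
Section~\ref{critical} presents $\cC_3(\g)$ as a critical locus and
introduces the symmetric form. The criterion is proved in
Section~\ref{sect-criterion}, and it is applied type by type in
Section~\ref{sect-triples}. Section~\ref{sect-consequences} treats longer
tuples, Quot schemes, and representations of $\Z^3$.

\section{Preliminaries}\label{prelim}

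All schemes are of finite type over $\C$, and points are closed points.

\subsection{The non-reduced locus}
For a scheme $X$, let $\Nr(X)$ be the set of points whose local ring is not
reduced. This is the support of the nilradical, so it is closed. Reducedness
at a point can be tested on the completed local ring, or after pulling back
along a smooth morphism. We write $\dim_pX$ for the local dimension and
$T_pX$ for the Zariski tangent space.

\begin{lem}\label{tangent-test}
If $X_{\rm red}$ is smooth at $p$ and $\dim T_pX>\dim_pX$, then $p\in\Nr(X)$.
\end{lem}
\begin{proof}
Otherwise $X$ and $X_{\rm red}$ agree near $p$, and $\dim T_pX=\dim_pX$.
\end{proof}

\subsection{Even nilpotent elements}
Let $G$ be a connected reductive group with Lie algebra $\g$. Denote by
$\ell$ the rank of $\g$ and by $\fz$ its centre, and fix a non-degenerate
invariant symmetric bilinear form $(\cdot,\cdot)$ on $\g$.

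Let $\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple in $\g$, and let $\g(i)$ be
the $i$-eigenspace of $\ad h$. The element $e$ is called {\em even} if
$\g(i)=0$ for all odd $i$. The centralizer $\fc$ of $e$ is graded,
$\fc=\bigoplus_{i\ge0}\fc(i)$, and
$\dim\fc(i)=\dim\g(i)-\dim\g(i+2)$ for $i\ge0$ (see \cite{CM}). For even $e$
we put
\begin{equation}\label{nu}
\nu(e):=\dim\fc(2)-\dim\fc(0)=2\dim\g(2)-\dim\g(0)-\dim\g(4).
\end{equation}

We also need Richardson's theorem \cite{R}. It states that $\cC_2(\g)$ is
irreducible, with the pairs lying in a common Cartan subalgebra forming a
dense subset. Consequently
\begin{equation}\label{richardson}
\dim\cC_2(\g)=\dim\g+\ell .
\end{equation}
For comparison, the triples lying in a common Cartan subalgebra form a set of
dimension $\dim\g+2\ell$.

\section{Commuting triples as a critical locus}\label{critical}

We introduce here the class of schemes to which the criterion applies.

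Let $U$ and $E$ be finite dimensional vector spaces, and let
$\mu:U\to E^*$ be a polynomial map. Write $Z\subset U$ for the
scheme-theoretic fibre of $\mu$ over $0$. Let $X\subset U\times E$ be the
critical scheme of the function $W(u,x)=\langle x,\mu(u)\rangle$. It is
defined by the equations
\begin{equation}\label{crit}
\mu(u)=0,\qquad \langle x,d\mu_u(\cdot)\rangle=0 .
\end{equation}
Denote the projection by $\pi:X\to Z$. For $u\in Z$ we put
\begin{equation*}
T_u:=\ker d\mu_u=T_uZ,\qquad
K_u:=\{x\in E\mid \langle x,d\mu_u(\cdot)\rangle=0\}.
\end{equation*}
The fibre of $\pi$ over $u$ is the vector space $K_u$, and
\begin{equation}\label{index}
\dim K_u-\dim T_u=\dim E-\dim U .
\end{equation}
Each $x\in K_u$ defines a symmetric bilinear form
\begin{equation*}
B_x(v,v'):=\langle x,d^2\mu_u(v,v')\rangle,\qquad v,v'\in T_u ,
\end{equation*}
which depends linearly on $x$. The elements of its radical $\rad B_x$ will be
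called {\em null vectors}.

Now take $U=\g\oplus\g$, $E=\g\cong E^*$ and $\mu(y,z)=[y,z]$. Then
$W=(x,[y,z])$, and by invariance of the form the equations \eqref{crit} read
\begin{equation*}
[y,z]=0,\qquad [z,x]=0,\qquad [x,y]=0 .
\end{equation*}
Hence $Z=\cC_2(\g)$ and $X=\cC_3(\g)$ as schemes, and $K_u$ is the
centralizer of the pair $u=(y,z)$.

\begin{rem}
The space $\g\oplus\g$ carries the symplectic form
$\omega(v,v')=(\alpha,\beta')-(\beta,\alpha')$, where $v=(\alpha,\beta)$ and
$v'=(\alpha',\beta')$. One has
\begin{equation*}
B_x(v,v')=(x,[\alpha,\beta']+[\alpha',\beta])=\omega(\ad(x)v,v').
\end{equation*}
Thus $\frac12B_x(v,v)$ is the quadratic Hamiltonian through which the element
$x$ of the centralizer acts. This is the classical counterpart of a free
field realization.
\end{rem}

\section{Criterion for non-reducedness}\label{sect-criterion}

We keep the general data $U$, $E$, $\mu$ of Section~\ref{critical}. We first
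compute the tangent spaces and the components of $X$, and then compare them.

\subsection{Tangent vectors and null vectors}

\begin{lem}\label{tangent}
For $p=(u,x)\in X$, the projection to $U$ gives an exact sequence
\begin{equation*}
0\longrightarrow K_u\longrightarrow T_pX\longrightarrow \rad B_x
\longrightarrow 0 .
\end{equation*}
\end{lem}
\begin{proof}
Linearizing \eqref{crit}, we see that $(v,\xi)\in U\times E$ lies in $T_pX$
if and only if $v\in T_u$ and
\begin{equation}\label{linearized}
\langle \xi,d\mu_u(\cdot)\rangle+\langle x,d^2\mu_u(v,\cdot)\rangle=0
\quad\text{in } U^* .
\end{equation}
As $\xi$ ranges over $E$, the first term ranges over the annihilator of
$T_u$. Therefore \eqref{linearized} can be solved for $\xi$ exactly when the
second term vanishes on $T_u$, that is, when $v\in\rad B_x$. For $v=0$ the
solutions form the space $K_u$.
\end{proof}

\subsection{Irreducible components}
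Let $Y$ be an irreducible component of $X$, and let $S(Y)\subset Z$ be the
closure of $\pi(Y)$. Both are given the reduced structure. Choose a smooth
dense open subset $S^\circ\subset S(Y)$ on which $d\mu_u$ has constant rank.
Then the spaces $K_u$ and $T_u$ form vector bundles over $S^\circ$, and the
tangent bundle of $S^\circ$ is a subbundle of the latter. Put
\begin{equation*}
N_u:=T_u/T_uS^\circ,\qquad \kappa(Y):=\dim N_u\qquad(u\in S^\circ).
\end{equation*}
After shrinking $S^\circ$, we may assume that the bundle formed by the $N_u$
is trivial. Let $Y^\circ\subset U\times E$ be the total space of the bundle
formed by the $K_u$, $u\in S^\circ$. It is a smooth irreducible subvariety of
$X$, equal as a set to $\pi^{-1}(S^\circ)$.

\begin{lem}\label{components}
The variety $Y^\circ$ is a dense open subset of $Y$. In particular
$\dim Y=\dim S(Y)+\dim K_u$ for $u\in S^\circ$, and the component $Y$ is
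determined by $S(Y)$.
\end{lem}
\begin{proof}
The set $Y\cap\pi^{-1}(S^\circ)$ is non-empty and open in $Y$, and it lies in
$Y^\circ$. So $Y$ is contained in the closure of $Y^\circ$. This closure is an
irreducible subset of $X$ and $Y$ is a component, hence the two are equal. It
follows that $Y^\circ=Y\cap\pi^{-1}(S^\circ)$, which is open in $Y$. The
remaining statements hold because $S^\circ$ and $Y^\circ$ were constructed
from $S(Y)$ alone.
\end{proof}

\begin{prop}\label{null}
Suppose that $\kappa(Y)>0$. Then there is an irreducible closed subset
$D\subset Y^\circ$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\dim D\ge\dim Y-1$,
\item $\pi(D)=S^\circ$,
\item $\dim T_pX>\dim Y$ for every $p\in D$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p=(u,x)\in Y^\circ$. Every vector of $T_uS^\circ$ lifts to
$T_pY^\circ\subset T_pX$, so $T_uS^\circ\subset\rad B_x$ by
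Lemma~\ref{tangent}. Hence $B_x$ induces a symmetric form $\bar B_x$ on
$N_u$. By Lemmas~\ref{tangent} and~\ref{components},
\begin{equation}\label{excess}
\dim T_pX=\dim Y+\dim\rad\bar B_x .
\end{equation}
Using the trivialization of the bundle of the $N_u$, define a regular
function on $Y^\circ$ by
\begin{equation*}
\Delta(u,x):=\det\bar B_x .
\end{equation*}
It is homogeneous of degree $\kappa(Y)>0$ in $x$, so it vanishes on the zero
section of $Y^\circ$. The zero section is irreducible, and therefore lies in
an irreducible component $D$ of the zero set of $\Delta$. Property (i) is
Krull's principal ideal theorem. Property (ii) holds because $D$ contains the
zero section, and (iii) follows from \eqref{excess}.
\end{proof}

\subsection{The criterion}
The null vectors of Proposition~\ref{null} could be tangent to another
component passing through $D$. This possibility is excluded by choosing $Y$
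to be extremal.

\begin{thm}\label{criterion}
Suppose that $X$ is non-empty, and let $\delta=\dim X$. Then at least one of
the following holds.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Some component of $X$ of dimension $\delta$ contains an irreducible
closed subset of dimension at least $\delta-1$ which lies in $\Nr(X)$.
\item There is a component $S$ of $Z$, at whose general point $Z$ is smooth,
such that
\begin{equation*}
\delta=2\dim S+\dim E-\dim U .
\end{equation*}
\end{enumerate}
\end{thm}
\begin{proof}
Among the components of $X$ of dimension $\delta$, choose one, $Y$, for which
$\dim S(Y)$ is largest. Write $S=S(Y)$.

Assume first that $\kappa(Y)=0$. For $u\in S^\circ$ we then have
$\dim T_uZ=\dim S$. Since $S\subset Z$, the scheme $Z$ is smooth of dimension
$\dim S$ at $u$, and $S$ is a component of $Z$. Lemma~\ref{components} and
\eqref{index} give
\begin{equation*}
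\delta=\dim S+\dim K_u=2\dim S+\dim E-\dim U,
\end{equation*}
so (ii) holds.

Assume now that $\kappa(Y)>0$, and take $D$ as in Proposition~\ref{null}. We
claim that $Y$ is the only component of $X$ containing $D$. Suppose that
$Y'\ne Y$ is another one. The closure $\bar D$ lies in $Y$, whereas $Y'$ does
not, so $Y'$ contains $\bar D$ properly. Hence
\begin{equation*}
\dim Y'\ge\dim D+1\ge\delta ,
\end{equation*}
and $Y'$ has dimension $\delta$. Moreover $S(Y')$ contains $\pi(D)=S^\circ$,
and thus contains $S$. By the choice of $Y$ we get $S(Y')=S$. Then $Y'=Y$ by
Lemma~\ref{components}. This contradiction proves the claim.

Since $D$ is irreducible, the points of $D$ lying on no component other than
$Y$ form a dense open subset of $D$. Near such a point $p$, the variety
$X_{\rm red}$ coincides with $Y^\circ$, which is smooth of dimension $\delta$.
But $\dim T_pX>\delta$, so $p\in\Nr(X)$ by Lemma~\ref{tangent-test}. As
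$\Nr(X)$ is closed, it contains $\bar D$, and (i) holds.
\end{proof}

\begin{thm}\label{criterion-g}
Let $\g$ be a reductive Lie algebra of rank $\ell$, and let
$\delta=\dim\cC_3(\g)$. If
\begin{equation}\label{large}
\delta>\dim\g+2\ell ,
\end{equation}
then $\cC_3(\g)$ is not reduced. More precisely, some component of dimension
$\delta$ contains an irreducible closed subset of dimension at least
$\delta-1$ which lies in $\Nr(\cC_3(\g))$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{criterion} with $X=\cC_3(\g)$ and $Z=\cC_2(\g)$. Here
$\dim E-\dim U=-\dim\g$. By \eqref{richardson}, alternative (ii) would give
$\delta=2(\dim\g+\ell)-\dim\g=\dim\g+2\ell$, contrary to \eqref{large}.
\end{proof}

\begin{rem}
If the function $\Delta$ vanishes identically on the chosen component $Y$,
then $Y$ is generically non-reduced. If it does not, then $X$ is smooth at
the general point of $Y$, and $\bar D$ is an embedded component of
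codimension one. The proof does not decide which of these occurs.
\end{rem}

\section{Nilpotent functions on commuting triples}\label{sect-triples}

It remains to verify \eqref{large}. One estimate covers all the cases.

\subsection{A lower bound for the dimension}

\begin{lem}\label{bound}
For every even nilpotent element $e\in\g$,
\begin{equation*}
\dim\cC_3(\g)\ge\dim\g+\nu(e)+3\dim\fz .
\end{equation*}
\end{lem}
\begin{proof}
Let $\fc$ be the centralizer of $e$, and put
$\fu=\bigoplus_{i\ge2}\fc(i)$ and $\fu'=\bigoplus_{i\ge4}\fc(i)$. Then
$[\fu,\fu]\subset\fu'$. The set $P$ of commuting pairs in $\fu$ is therefore
cut out of $\fu\oplus\fu$ by $\dim\fu'$ equations. It contains $0$, so
\begin{equation*}
\dim P\ge2\dim\fu-\dim\fu'=2\dim\fc(2)+\dim\fu' .
\end{equation*}
The set $G\cdot(\{e\}\times P)$ consists of commuting triples in $[\g,\g]$.
It maps onto the orbit of $e$, and every fibre contains a translate of $P$.
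Since $\dim\fc=\dim\fc(0)+\dim\fc(2)+\dim\fu'$, its dimension is at least
\begin{equation*}
\dim\g-\dim\fc+\dim P\ge\dim\g+\dim\fc(2)-\dim\fc(0).
\end{equation*}
Adding arbitrary central elements to the three entries raises the dimension
by $3\dim\fz$.
\end{proof}

Combining this with Theorem~\ref{criterion-g}, we obtain the following test.

\begin{prop}\label{test}
If $\g$ has an even nilpotent element $e$ with $\nu(e)+3\dim\fz>2\ell$, then
\eqref{large} holds and $\cC_3(\g)$ is not reduced.
\end{prop}

For the classical algebras acting on $\C^n$, we write $n=4a-c$ with $c\le a$,
put $b=2a-c$, and take $e$ of Jordan type $(3^a,1^{b-a})$. The eigenvalues of
$h$ on $\C^n$ are then $2$, $0$, $-2$, with multiplicities $a$, $b$, $a$. In
particular $e$ is even.

\subsection{The general linear Lie algebra}

\begin{thm}\label{thm-gl}
For every $n\ge30$, the inequality \eqref{large} holds for $\gl_n$, and the
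scheme of commuting triples of $n\times n$ matrices is not reduced.
\end{thm}
\begin{proof}
We have $\dim\g(0)=2a^2+b^2$, $\dim\g(2)=2ab$ and $\dim\g(4)=a^2$. By
\eqref{nu},
\begin{equation*}
\nu(e)=4ab-3a^2-b^2=a^2-c^2 .
\end{equation*}
Since $\ell=n$ and $\dim\fz=1$, the hypothesis of Proposition~\ref{test}
becomes
\begin{equation*}
a^2-8a+3>c^2-2c .
\end{equation*}
This is true for $a=8$ and $c\in\{0,1,2\}$, which covers $n=32,31,30$. It is
also true for $a\ge9$ and $c\in\{0,1,2,3\}$, which covers all $n\ge33$.
\end{proof}

\subsection{The orthogonal Lie algebra}

\begin{thm}\label{thm-so}
For every $n\ge21$, the inequality \eqref{large} holds for $\fso_n$, and
$\cC_3(\fso_n)$ is not reduced.
\end{thm}
\begin{proof}
The partition $(3^a,1^{b-a})$ has no even parts, so it is the Jordan type of
an element of $\fso_n$. From $\fso_n\cong\Lambda^2\C^n$ we get
$\dim\g(0)=a^2+\binom b2$, $\dim\g(2)=ab$ and $\dim\g(4)=\binom a2$. Hence
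\begin{equation*}
2\nu(e)=a^2-c^2+3a-c .
\end{equation*}
We have $4\ell=8a-2c$ for even $c$, and $4\ell=8a-2c-2$ for odd $c$. The
condition $\nu(e)>2\ell$ therefore reads $a^2-5a>c^2-c$ in the first case,
and $a^2-5a+2>c^2-c$ in the second. It holds for $a\ge6$ and
$c\in\{0,1,2,3\}$, which covers all $n\ge21$.
\end{proof}

\subsection{The symplectic Lie algebra}

\begin{thm}\label{thm-sp}
For every even $n\ge44$, the inequality \eqref{large} holds for the Lie
algebra $\fsp_n\subset\gl_n$, and $\cC_3(\fsp_n)$ is not reduced.
\end{thm}
\begin{proof}
Take $a$ and $c$ even. Both parts of $(3^a,1^{b-a})$ then have even
multiplicity, so this is the Jordan type of an element of $\fsp_n$. From
$\fsp_n\cong S^2\C^n$ we get $\dim\g(0)=a^2+\binom{b+1}2$, $\dim\g(2)=ab$ and
$\dim\g(4)=\binom{a+1}2$. Hence
\begin{equation*}
2\nu(e)=a^2-c^2-3a+c .
\end{equation*}
Since $4\ell=8a-2c$, the condition $\nu(e)>2\ell$ reads $a^2-11a>c^2-3c$. It
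holds for even $a\ge12$ and $c\in\{-2,0,2,4\}$, which covers all even
$n\ge44$.
\end{proof}

\subsection{The Lie algebra $E_8$}

\begin{thm}\label{thm-e8}
For $\g$ of type $E_8$, the inequality \eqref{large} holds, and $\cC_3(\g)$
is not reduced.
\end{thm}
\begin{proof}
Take $e$ in the orbit $2A_2$. Its weighted Dynkin diagram has a $2$ at the
node whose complement is of type $D_7$, and zeros elsewhere \cite{CM}. Thus
$e$ is even, and $\g(0)$, $\g(2)$, $\g(4)$ have dimensions $92$, $64$, $14$.
This gives $\nu(e)=22>16=2\ell$.
\end{proof}

\section{Howe duality, Quot schemes and representations of $\Z^3$}
\label{sect-consequences}

We now pass from triples to longer tuples, and from matrices to the moduli
spaces which they describe.

\subsection{The nilradical for all $d$}
Let $\cO_d$ be the coordinate ring of $\cC_d(\g)$, and let $\cN_d$ be its
nilradical. The ring $\cO_d$ is a quotient of the bosonic Fock space
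$S(\g^*\otimes\C^d)$. The $(GL(\g),GL_d)$-duality \cite{H} gives the
multiplicity-free decomposition
\begin{equation}\label{howe}
S(\g^*\otimes\C^d)\cong\bigoplus_\la S_\la(\g^*)\otimes S_\la(\C^d),
\end{equation}
where $S_\la$ is the Schur functor and $\la$ runs over the partitions with at
most $d$ rows.

\begin{prop}\label{stable}
There are finite dimensional $G$-modules $\cN^\la$, independent of $d$, such
that
\begin{equation*}
\cN_d\cong\bigoplus_\la\cN^\la\otimes S_\la(\C^d)
\end{equation*}
as $G\times GL_d$-modules for every $d$. In particular
$\ch\cN_d=\sum_\la\ch\cN^\la\cdot s_\la(t_1,\dots,t_d)$, where $s_\la$ is the
Schur function.
\end{prop}
\begin{proof}
The ideal of $\cC_d(\g)$ and its radical are stable under $G\times GL_d$. By
\eqref{howe}, each of them is determined by its $GL_d$-highest weight
vectors. If $\la$ has $k$ rows, the highest weight vectors of weight $\la$
form a copy of $S_\la(\g^*)$ which involves only $x_1,\dots,x_k$ and is the
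same for all $d\ge k$. Forgetting $x_{k+1},\dots,x_d$, and setting them equal
to zero, give ring homomorphisms $\cO_k\to\cO_d\to\cO_k$ whose composite is
the identity. Hence a polynomial in $x_1,\dots,x_k$ is zero in $\cO_d$ exactly
when it is zero in $\cO_k$, and likewise for being nilpotent. So the
multiplicity space of $S_\la(\C^d)$ in $\cN_d$ does not depend on $d\ge k$.
\end{proof}

\begin{thm}\label{all-d}
Let $\g$ be one of the Lie algebras in Theorems~\ref{thm-gl}--\ref{thm-e8}.
Then $\cN^\la\ne0$ for infinitely many partitions $\la$ with exactly three
rows. In particular $\cC_d(\g)$ is not reduced for any $d\ge3$.
\end{thm}
\begin{proof}
In a linearly dependent triple, one entry is a linear combination of the
other two. By \eqref{richardson}, the dependent commuting triples form a set
of dimension at most $\dim\g+\ell+2$. On the other hand
$\dim\Nr(\cC_3(\g))\ge\dim\g+2\ell$ by Theorem~\ref{criterion-g}. As
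$\ell\ge3$, there is a point $p\in\Nr(\cC_3(\g))$ whose entries are linearly
independent.

Let $m$ be a $3\times3$ minor of the coordinates of $x$, $y$, $z$ which does
not vanish at $p$. It is a unit in the local ring at $p$, so $m^j\cN_3\ne0$
for every $j$. Now $m$ spans a copy of the determinant representation of
$GL_3$. Hence $m^j\cN_3$ is a non-zero submodule of $\cN_3$ all of whose
constituents $S_\la(\C^3)$ satisfy $\la_3\ge j$. This proves the first
assertion, and the second follows from Proposition~\ref{stable}.
\end{proof}

\begin{rem}
For $\g=\gl_n$ the ring $\cO_d^G$ is reduced \cite{V}. Thus none of the
modules $\cN^\la$ contains a non-zero invariant, and the nilpotents found
here cannot be seen on the categorical quotient.
\end{rem}

\subsection{Quot schemes of threefolds}
For a locally free sheaf $F$ on a smooth quasi-projective threefold, let
$\Quot^n(F)$ be the scheme of quotients of $F$ of length $n$. A point of
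$\cC_3(\gl_n)$ is a module $M$ over $\C[x,y,z]$ with underlying space $\C^n$.
We use two standard facts; see, for example, \cite{JS}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The open subscheme of $\cC_3(\gl_n)\times(\C^n)^r$ on which the $r$
vectors generate the module is a principal $GL_n$-bundle over
$\Quot^n(\cO_{\A^3}^{\oplus r})$.
\item The completed local ring of $\Quot^n(F)$ at a quotient is the completed
tensor product of the corresponding rings for its parts supported at single
points. Each factor depends only on the formal neighbourhood of that point.
\end{enumerate}
Put $\varepsilon(M)=\dim_M\cC_3(\gl_n)-n^2$. By (a), this is the local
dimension of the Quot scheme minus $rn$. By (b), it is therefore additive on
direct sums of modules with disjoint supports.

\begin{lem}\label{generators}
For some $n_0\le30$, the locus $\Nr(\cC_3(\gl_{n_0}))$ contains a module
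which is supported at one point and is generated by $15$ elements.
\end{lem}
\begin{proof}
Let $n_0$ be the least $n$ with $\dim\cC_3(\gl_n)>n^2+2n$. Then
$2\le n_0\le30$ by Theorem~\ref{thm-gl}. Theorem~\ref{criterion-g} gives a
component $Y$ of dimension greater than $n_0^2+2n_0$, and a subset
$D\subset Y$ of the non-reduced locus with $\dim D\ge n_0^2+2n_0$. Every
$M\in Y$ has $\varepsilon(M)>2n_0$. By additivity and the minimality of $n_0$,
such an $M$ is supported at a single point.

Suppose that $M\in Y$ has a one-dimensional direct summand. Then $M$ is
determined by a decomposition of $\C^{n_0}$ into a line and a hyperplane,
together with a commuting triple on the hyperplane. Indeed, the triple
determines the support of $M$, and hence the action on the line. These
modules form a set of dimension at most
\begin{equation*}
2(n_0-1)+(n_0-1)^2+2(n_0-1)=n_0^2+2n_0-3 .
\end{equation*}
So some $M\in D$ has no one-dimensional direct summand.

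Let $\fm$ be the maximal ideal of the support of this $M$. A socle vector
outside $\fm M$ would span a direct summand, so $\soc M\subset\fm M$. Hence
\begin{equation*}
\dim M/\fm M+\dim\soc M\le n_0\le30 .
\end{equation*}
The two terms on the left are the minimal numbers of generators of $M$ and of
its dual $M^*$. Transposing the three matrices is an automorphism of
$\cC_3(\gl_{n_0})$ which takes $M$ to $M^*$. Both modules are thus non-reduced
points, and one of them is generated by $15$ elements.
\end{proof}

\begin{thm}\label{thm-quot}
Let $F$ be a locally free sheaf of rank $r\ge15$ on a smooth quasi-projective
threefold. Then $\Quot^n(F)$ is not reduced for any $n\ge30$.
\end{thm}
\begin{proof}
By Lemma~\ref{generators} and (a), the scheme
$\Quot^{n_0}(\cO_{\A^3}^{\oplus r})$ is non-reduced at a quotient supported at
one point. By (b), the same is true of $\Quot^{n_0}(F)$. Add to this quotient
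$n-n_0$ quotients of length one, supported at distinct further points. By (b)
again, this only adjoins free variables to the completed local ring, which
therefore remains non-reduced.
\end{proof}

\begin{rem}
The proof does not reach the Hilbert scheme of points. The cyclic modules
form only an open subset of each fibre $K_u$, and the zeros of $\Delta$ may
all lie outside it. We also do not know the least $n$ for which
$\cC_3(\gl_n)$ is non-reduced.
\end{rem}

\subsection{Representations of $\Z^3$}

\begin{thm}
Let $G$ be a connected reductive group whose Lie algebra is one of those in
Theorems~\ref{thm-gl}--\ref{thm-e8}. Then the representation scheme
$\Hom(\Z^3,G)$ is non-reduced at the trivial representation.
\end{thm}
\begin{proof}
The set $\Nr(\cC_3(\g))$ is non-empty, closed and stable under scaling, so it
contains the origin. Let $R$ be a local Artinian $\C$-algebra with maximal
ideal $\fm$, and let $x,y\in\g\otimes\fm$. Then $\exp x$ and $\exp y$ commute
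if and only if $e^{\ad x}y=y$. This is equivalent to $[x,y]=0$, because the
operator $\sum_{i\ge0}(\ad x)^i/(i+1)!$ is invertible. The exponential map
therefore identifies the completed local ring of $\cC_3(\g)$ at the origin
with that of $\Hom(\Z^3,G)$ at the trivial representation.
\end{proof}

\end{document}
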